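\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{MainTheo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Generating Hermitian Grassmannians one hyperplane at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cardinali, Giuzzi and Pasini on the generating rank of Hermitian Grassmannians. A non-degenerate hyperplane yields Pascal's recursion for the generating rank, both for the usual lines and for hyperbolic lines, and the two recursions together give the value $\binom Nk$. The theorems of Blok--Cooperstein, Cooperstein and De~Bruyn--Pasini on which the original proof depends are proved along the way.
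\end{abstract}

\section{Introduction}

\subsection{Subspaces and generating sets}\label{basics}

A \emph{point-line geometry} $\Gamma$ consists of a set of points and a family of sets of points, its \emph{lines}, each of size at least two and no two sharing two points. A set of points is a \emph{subspace} if it contains every line that meets it twice. A set \emph{generates} $\Gamma$ if it lies in no proper subspace. The least size of such a set is the \emph{generating rank} $\gr(\Gamma)$.

Suppose that the points of $\Gamma$ are mapped onto a spanning set of a projective space $\PG(E)$, injectively and with every line going into a line. Preimages of projective subspaces are then subspaces of $\Gamma$, so $\gr(\Gamma)\geq\dim E$. This is the usual source of lower bounds. Upper bounds require the construction of generating sets.

\subsection{The problem considered here}

Let $V$ be a vector space of dimension $N$ over a field $\FF$, carrying a non-degenerate Hermitian form of finite Witt index $n$ and \emph{defect} $d=N-2n$. Write $S_k(V)$ for the set of totally isotropic $k$-dimensional subspaces of $V$. For $1\leq k\leq n$ this is the point set of the \emph{Hermitian Grassmannian} $\cH_k$. If $k<n$, a line of $\cH_k$ consists of all $X\in S_k(V)$ with $Y\subset X\subset U$, for given $Y\in S_{k-1}(V)$ and $U\in S_{k+1}(V)$ with $Y\subset U$. A line of the \emph{dual polar space} $\cH_n$ consists of all members of $S_n(V)$ containing a given $Y\in S_{n-1}(V)$. The problem is to find $\gr(\cH_k)$.

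\subsubsection{Earlier results}

For $d=0$ and $\FF\neq\FF_4$, the equality $\gr(\cH_n)=\binom{2n}{n}$ is due to Cooperstein \cite{Co} for finite fields and to De~Bruyn and Pasini \cite{DP} in general. Blok and Cooperstein \cite{BC} deduced from it that $\gr(\cH_k)=\binom{2n}{k}$ for every $k$, using a study of the mutual positions of points and lines of $\cH_2$.

Cardinali, Giuzzi and Pasini \cite[Theorem 1]{CGP} settled the case of arbitrary defect. For $k<n$ they start from \cite{BC} and add one dimension at a time. Their inductive step has three families of generators and rests on a long case analysis for $k=2$ \cite[\S3.2]{CGP}. The lower bound comes from \cite{CGP2}. They also prove that $\gr(\cH_n)\leq 2^n$ when $d>0$, which Cooperstein and Shult \cite{CS} had shown for finite fields. The results of \cite{CGP} on orthogonal line-Grassmannians are not our subject.

\subsubsection{Results and method}

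We prove \cite[Theorem 1]{CGP} in the following form. The only difference from the original is that $\FF_4$ is allowed for $k=2$ as well as for $k=1$.

\begin{MainTheo}\label{main}
Let $n\geq2$.
\begin{enumerate}[{\rm(1)}]
\item Let $1\leq k<n$ and $d<\infty$. If $k>2$, assume that $\FF\neq\FF_4$. Then $\gr(\cH_k)=\binom Nk$.
\item If $d>0$, finite or infinite, then $\gr(\cH_n)\leq2^n$.
\end{enumerate}
\end{MainTheo}

None of the results quoted above is used. We need only linear algebra and the basic facts on Hermitian forms listed in Subsection~\ref{forms}.

The idea is as follows. Let $H$ be a non-degenerate hyperplane of $V$, and let $S$ be a subspace of $\cH_k$ containing $S_k(H)$. For $X\not\subseteq H$, whether $X$ belongs to $S$ depends only on $X\cap H$. Moreover, the intersections $X\cap H$ which come from $S$ form a subspace of the $(k-1)$-Grassmannian of $H$. This gives the recursion $\binom Nk=\binom{N-1}{k}+\binom{N-1}{k-1}$.

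The recursion stops at $N=2k+2$, because the $k$-subspaces of $H$ are then maximal and no two of them are collinear in $\cH_k$. To get past this point we run the same argument in a second geometry $\Theta_k(V)$, which has the same points but whose lines are the \emph{hyperbolic} lines (Subsection~\ref{lines}). There the recursion continues to the middle of Pascal's triangle, where it takes the form $\binom{2k}{k}=2\binom{2k-1}{k-1}$.

\begin{MainTheo}\label{hyp}
Let $N<\infty$, $1\leq k\leq n$ and $\FF\neq\FF_4$. Then $\gr(\Theta_k(V))=\binom Nk$.
\end{MainTheo}

For $N=2k$ the geometry $\Theta_k(V)$ is the dual polar space, so Theorem~\ref{hyp} contains the Hermitian results of \cite{Co,DP}.

Several ingredients come from earlier work. Induction along non-degenerate hyperplanes is used in \cite{CGP}, and our proof of Theorem~\ref{main}(2) is a condensed version of the one in \cite[\S4.1]{CGP}. Splitting off a hyperbolic plane and using the dual polar space of its complement is the strategy of \cite{BC}. The computation with scalars of norm $1$ in Lemma~\ref{span} is also taken from there. The maximality of hyperplanes in a polar space is well known; see \cite{CoS}. Its analogue for hyperbolic lines is a geometric form of the generation of special unitary groups by transvections \cite{Di}. For $k=1$ the geometry of hyperbolic lines is studied in \cite{Cu}. The partition of the dual polar space into lines used in Theorem~\ref{theta} is familiar from the theory of near polygons \cite{DB}. Our contribution is the two-term reduction in Proposition~\ref{step} and its use for both kinds of lines.

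\paragraph{Plan of the paper}
Section~\ref{prelim} introduces the two geometries and proves the lower bound. Section~\ref{gen} establishes the reduction to a hyperplane. The generating sets are constructed in Section~\ref{herm}.

\section{Preliminaries on Hermitian spaces}\label{prelim}

\subsection{Forms}\label{forms}

Let $\lambda\mapsto\bar\lambda$ be the automorphism of order $2$ of $\FF$ associated with the form, and let $\FF_0$ be its fixed field. The trace $\Tr(\lambda)=\lambda+\bar\lambda$ maps $\FF$ onto $\FF_0$, and $(\lambda,\mu)\mapsto\Tr(\lambda\mu)$ is a non-degenerate $\FF_0$-bilinear form. The Hermitian form is denoted by $h$ and is linear in its first argument. Angle brackets denote linear spans, and ``index'' means Witt index. A \emph{hyperbolic pair} consists of isotropic vectors $p,q$ with $h(p,q)=1$, and its span is a \emph{hyperbolic plane}.

Unless otherwise stated, $N$ is finite. For the sake of induction we allow every $n\geq0$. We use the following standard facts; see \cite[Chapter I]{Di}.

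\begin{enumerate}[(W1)]
\item If $Z\in S_j(V)$, then $Z^\perp/Z$ is non-degenerate, of dimension $N-2j$ and index $n-j$. The orthogonal complement of a hyperbolic plane is non-degenerate of index $n-1$.
\item If $n>0$, the isotropic vectors span $V$. Hence they span $Z^\perp$ whenever $Z\in S_j(V)$ and $j<n$.
\item $V$ has an orthogonal basis. On a hyperbolic plane, $h(u,u)$ takes every value in $\FF_0$.
\item Every non-degenerate hyperplane has index at least $n-1$. If $j\leq n$ and $2j<N$, then some non-degenerate hyperplane has index at least $j$. (Take $u^\perp$, with $u$ non-isotropic and orthogonal to $j$ mutually orthogonal hyperbolic planes.)
\end{enumerate}

Let $H$ be a non-degenerate hyperplane and let $U\subseteq H$. Since $U^\perp$ contains $H^\perp$, it is not contained in $H$. Therefore:
\begin{equation}\label{outside}
\text{if the isotropic vectors of $U^\perp$ span $U^\perp$, then one of them lies outside $H$.}
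\end{equation}
In particular, for $1\leq k\leq n$, every $Y\in S_{k-1}(H)$ equals $X\cap H$ for some $X\in S_k(V)$. We call such an $X$ a \emph{lift} of $Y$ to $V$.

\subsection{Singular lines and hyperbolic lines}\label{lines}

Let $X_1,X_2\in S_k(V)$ meet in a subspace $Y$ of dimension $k-1$, and put $U=X_1+X_2$. The $2$-dimensional subspace $U/Y$ of $Y^\perp/Y$ is either totally isotropic or a hyperbolic plane. Accordingly we call
\[\{X\in S_k(V): Y\subset X\subset U\}\]
a \emph{singular line} or a \emph{hyperbolic line}. Let $\Sigma_k(V)$ be the geometry on $S_k(V)$ formed by the singular lines, and $\Theta_k(V)$ the one formed by the hyperbolic lines. Thus $\cH_k=\Sigma_k(V)$ for $k<n$. From now on \emph{$\Gamma$ stands for either $\Sigma$ or $\Theta$}. The geometry $\Gamma_0(V)$ has a single point and generating rank $1$.

Two kinds of subspaces of $\Gamma_k(V)$ will be used without further comment. If $W\subseteq V$ is non-degenerate, then $S_k(W)$ is a subspace, and the geometry induced on it is $\Gamma_k(W)$. If $Z\in S_j(V)$ with $j\leq k$, then
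\[\Res_k(Z):=\{X\in S_k(V):X\supseteq Z\}\]
is a subspace, isomorphic to $\Gamma_{k-j}(Z^\perp/Z)$.

\begin{lemma}\label{lift}
Let $2\leq k\leq n$, with $k<n$ if $\Gamma=\Sigma$. Let $L$ be a line of $\Gamma_{k-1}(V)$ and let $U$ be the sum of its members. Then $U^\perp$ contains a hyperbolic pair and is spanned by isotropic vectors. For every isotropic $v\in U^\perp\setminus U$, the subspaces $Y+\spn v$ with $Y\in L$ form a line of $\Gamma_k(V)$.
\end{lemma}

\begin{proof}
Let $Z\in S_{k-2}(V)$ be the intersection of the members of $L$. If $L$ is singular, then $U^\perp/U$ is non-degenerate of index $n-k>0$. If $L$ is hyperbolic, then $U^\perp/Z$ is the orthogonal complement of a hyperbolic plane in $Z^\perp/Z$, so it is non-degenerate of index $n-k+1>0$. The first assertion follows from (W2). The second holds because the natural map $U/Z\to(U+\spn v)/(Z+\spn v)$ is an isometry.
\end{proof}

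\subsection{The lower bound}

For $X\in S_k(V)$, let $\varepsilon(X)\in\bigwedge^kV$ be the exterior product of a basis of $X$. This is the Pl\"ucker map. It is injective as a map to $\PG(\bigwedge^kV)$, and it sends lines of either kind into projective lines.

\begin{lemma}\label{lower}
For $0\leq k\leq n$, the vectors $\varepsilon(X)$ with $X\in S_k(V)$ span $\bigwedge^kV$. Hence $\gr(\Gamma_k(V))\geq\binom Nk$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $E$ be the span in question. Let $u$ be a member of an orthogonal basis of $V$, and put $H=u^\perp$. If $Y\in S_{k-1}(H)$, then $\varepsilon(Y)\wedge v\in E$ for every isotropic $v\in Y^\perp$. By (W2) the same holds for every $v\in Y^\perp$, in particular for $v=u$. As $H$ has index at least $k-1$, induction gives $(\bigwedge^{k-1}H)\wedge u\subseteq E$. Letting $u$ vary, we see that $E$ contains all products of $k$ basis vectors. The inequality follows as in Subsection~\ref{basics}.
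\end{proof}

\section{Preliminaries on generation}\label{gen}

\subsection{The case $k=1$}

In this subsection we do not distinguish between a non-zero isotropic vector and the point it spans. Given such a vector $p$, put
\[\bA_p:=\{[x]: h(x,p)=1\},\qquad\text{where }[x]:=x+\spn p.\]
This is an affine space with translation space $p^\perp/\spn p$. Since $h(x+\alpha p,x+\alpha p)=h(x,x)+\Tr(\alpha)$, every coset in $\bA_p$ contains an isotropic vector $x$. Its isotropic vectors are then the vectors $x+sp$ with $\Tr(s)=0$. They give the points other than $p$ of the hyperbolic line through $p$ and $x$. For a set $S$ of points, let $A(S)\subseteq\bA_p$ be the set of cosets all of whose isotropic vectors belong to $S$.

\begin{lemma}\label{far}
If a subspace $S$ of $\Gamma_1(V)$ contains $p$ and $A(S)=\bA_p$, then $S=S_1(V)$.
\end{lemma}

\begin{proof}
By hypothesis $S$ contains all points outside $p^\perp$. Let $y\neq p$ be a point of $p^\perp$. Choose $z$ with $h(z,p)=1$, and with $h(z,y)=0$ if $\Gamma=\Sigma$ and $h(z,y)=1$ if $\Gamma=\Theta$. After adding a multiple of $p$, we may assume that $z$ is isotropic. Take $s\neq0$ with $\Tr(s)=0$. The points $z$ and $z+sy$ lie outside $p^\perp$, and they lie on a line of $\Gamma_1(V)$ through $y$. Hence $y\in S$.
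\end{proof}

\begin{lemma}\label{span}
Let $n\geq2$, let $S$ be a subspace of $\Sigma_1(V)$ and let $p\in S$. Suppose that the points of $S$ in $p^\perp$ span the vector space $p^\perp$, and that $S$ has a point outside $p^\perp$. Then $S=S_1(V)$.
\end{lemma}

\begin{proof}
Let $x\in S$ with $h(x,p)=1$. If $a\neq p$ is a point of $S$ in $p^\perp$, then the singular line through $p$ and $a$ lies in $S$, and some vector $a+\alpha p$ is orthogonal to $x$. So the points of $S$ in $\spn{p,x}^\perp$ span this space, which is non-zero and non-degenerate. Among them there is therefore a hyperbolic pair $a,b$.

Let $\lambda\bar\lambda=1$ and $\Tr(s)=0$. The vectors $x+\lambda a$ and $p-\lambda b$ belong to $S$ and are orthogonal. Hence $S$ contains
\[(x+\lambda a)+s(p-\lambda b)=(x+sp)+\lambda(a-sb).\]
Now $x+sp$ and $a-sb$ span a singular line. There are at least two choices for $\lambda$, namely $1$ and $\theta/\bar\theta$ with $\theta\notin\FF_0$. So this line lies in $S$, and $x+sp\in S$. We have shown that $[x]\in A(S)$ for every $x\in S$ with $h(x,p)=1$. In particular $A(S)\neq\emptyset$.

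Now let $x$ be as above, let $a\in S$ be orthogonal to $p$, and let $\lambda\in\FF$. As before we may assume that $a\perp x$, without changing $[x+\lambda a]$. Then $x+\lambda a\in S$, so $[x+\lambda a]\in A(S)$. Since the vectors $a$ span $p^\perp$, the set $A(S)$ is invariant under all translations. Thus $A(S)=\bA_p$, and Lemma~\ref{far} applies.
\end{proof}

\begin{lemma}\label{max}
Let $H$ be a non-degenerate hyperplane of $V$. Assume one of the following:
\begin{enumerate}[{\rm(a)}]
\item $\Gamma=\Sigma$ and $n\geq2$;
\item $\Gamma=\Theta$, the index of $H$ is positive, and $N=3$ or $\FF\neq\FF_4$.
\end{enumerate}
If a subspace $S$ of $\Gamma_1(V)$ contains $S_1(H)$ and a point $x\notin H$, then $S=S_1(V)$.
\end{lemma}

\begin{proof}
In both cases $H$ is spanned by isotropic vectors, and $H\neq x^\perp$ because $x\notin H$. So there is an isotropic $p\in H$ with $h(x,p)=1$.

\smallskip\noindent
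(a) We have $x^\perp=\spn x\oplus(x^\perp\cap H)$. The second summand is isometric to $x^\perp/\spn x$, so it is spanned by isotropic vectors, and these belong to $S$. Also $p\in S\setminus x^\perp$. Apply Lemma~\ref{span} with $x$ in place of $p$.

\smallskip\noindent
(b) Put $A=A(S)\subseteq\bA_p$. As $p\in S$, a coset belongs to $A$ as soon as one of its isotropic vectors belongs to $S$. We first prove:
\begin{itemize}
\item[$(*)$] \emph{If two elements of $A$ differ by a non-isotropic vector of $p^\perp/\spn p$, then the affine line through them lies in $A$.}
\end{itemize}
Represent the two elements by isotropic vectors $x_1,x_2$, and put $m=h(x_1-x_2,x_1-x_2)\neq0$. Then $\gamma=h(x_1,x_2)$ has trace $-m$. Replacing $x_1$ by $x_1+sp$, where $\Tr(s)=0$, changes $\gamma$ to $\gamma+s$. So $\gamma$ can be made equal to any element of trace $-m$.

Let $\lambda\notin\FF_0$. Then $\mu=(1-\lambda)\bar\lambda\notin\FF_0$, so we can arrange that $\Tr(\gamma)=-m$ and $\Tr(\mu\gamma)=0$. The first equation shows that $\gamma\neq0$, so $x_1$ and $x_2$ lie on a hyperbolic line. The second says that $(1-\lambda)x_1+\lambda x_2$ is isotropic. Hence $[x_1+\lambda(x_2-x_1)]\in A$. A non-zero $\lambda\in\FF_0$ is a product of two scalars outside $\FF_0$, and is reached by applying this argument twice. This proves $(*)$.

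Write $x=x_0+u$ with $x_0\in H$ and $u\in H^\perp$. The vector $u$ is non-isotropic. The elements of $\bA_p$ are the cosets $[x_0+v+\lambda u]$ with $v\in p^\perp\cap H$ and $\lambda\in\FF$, and those with $\lambda=0$ belong to $A$. By $(*)$ and Lemma~\ref{far}, it suffices to find for each $v$ one $\lambda\neq0$ with $[x_0+v+\lambda u]\in A$.

For $v\in\spn p$ we take $\lambda=1$. This settles the case $N=3$, where $p^\perp\cap H=\spn p$. It also shows, by $(*)$, that $[x_0+\lambda u]\in A$ for all $\lambda$.

Now let $\FF\neq\FF_4$ and let $v$ be arbitrary. The norm $\lambda\bar\lambda$ takes at least two non-zero values: its image contains the squares of $\FF_0$, and is all of $\FF_0$ when $\FF$ is finite. Fix a scalar $c\neq0,1$. We can then choose $\lambda\neq0$ so that
\[h(cv-\lambda u,\,cv-\lambda u)=c\bar c\,h(v,v)+\lambda\bar\lambda\,h(u,u)\neq0.\]
By $(*)$, the affine line through $[x_0+\lambda u]$ and $[x_0+cv]$ lies in $A$. This line contains $[x_0+v+(1-c^{-1})\lambda u]$, as required.
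\end{proof}

\subsection{The general case: reduction to a hyperplane}

For a hyperplane $H$ of $V$ and a set $S\subseteq S_k(V)$, put
\[\partial_HS:=\{X\cap H: X\in S,\ X\not\subseteq H\}\subseteq S_{k-1}(H).\]

\begin{proposition}\label{step}
Let $k\geq1$ and let $H$ be a non-degenerate hyperplane of $V$. Assume one of the following:
\begin{enumerate}[{\rm(a)}]
\item $\Gamma=\Sigma$ and $k<n$;
\item $\Gamma=\Theta$, the index of $H$ is at least $k$, and $N=2k+1$ or $\FF\neq\FF_4$.
\end{enumerate}
Let $S$ be a subspace of $\Gamma_k(V)$ containing $S_k(H)$. Then $\partial_HS$ is a subspace of $\Gamma_{k-1}(H)$. If $\partial_HS=S_{k-1}(H)$, then $S=S_k(V)$.
\end{proposition}

\begin{proof}
Let $Y\in\partial_HS$. The members of $S$ containing $Y$ form a subspace of $\Gamma_1(Y^\perp/Y)$. It contains all points of the non-degenerate hyperplane $(Y^\perp\cap H)/Y$ and a point outside that hyperplane. By (W1), Lemma~\ref{max} applies. Therefore
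\begin{equation}\label{full}
\Res_k(Y)\subseteq S\quad\text{for every }Y\in\partial_HS.
\end{equation}
This proves the second assertion.

For the first we may assume that $k\geq2$. Let $L$ be a line of $\Gamma_{k-1}(H)$ containing two points $Y_1,Y_2$ of $\partial_HS$. By Lemma~\ref{lift} and \eqref{outside}, there is an isotropic vector $v\notin H$ orthogonal to $Y_1+Y_2$, and the subspaces $Y+\spn v$ with $Y\in L$ form a line of $\Gamma_k(V)$. By \eqref{full}, two points of this line belong to $S$, hence all of them do. Intersecting them with $H$ gives $L\subseteq\partial_HS$.
\end{proof}

\begin{corollary}\label{pascal}
Under the hypotheses of Proposition~\ref{step},
\[\gr(\Gamma_k(V))\leq\gr(\Gamma_k(H))+\gr(\Gamma_{k-1}(H)).\]
\end{corollary}

\begin{proof}
Take a generating set of $\Gamma_k(H)$, together with one lift of each member of a generating set of $\Gamma_{k-1}(H)$. By Proposition~\ref{step}, these generate $\Gamma_k(V)$.
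\end{proof}

\section{Hermitian Grassmannians}\label{herm}

\subsection{The case $k=n$ and $d>0$}

Here $N$ may be infinite. The next theorem gives part (2) of Theorem~\ref{main}.

\begin{theorem}\label{dual}
Let $n\geq1$ and $d>0$, and let $p_i,q_i$ $(1\leq i\leq n)$ be mutually orthogonal hyperbolic pairs. The $2^n$ subspaces $\spn{r_1,\dots,r_n}$ with $r_i\in\{p_i,q_i\}$ generate $\cH_n$.
\end{theorem}

\begin{proof}
For $n=1$ the geometry is a single line. Let $n>1$, and let $S$ be the subspace generated by the given points. Put $W=\spn{p_n,q_n}^\perp$, which has index $n-1$ and defect $d$. Both $\Res_n(\spn{p_n})$ and $\Res_n(\spn{q_n})$ are copies of the dual polar space of $W$, so by induction they lie in $S$. For $Y\in S_{n-1}(W)$, the line $\Res_n(Y)$ contains $Y+\spn{p_n}$ and $Y+\spn{q_n}$, so it lies in $S$ too.

As $d>0$, there is a non-isotropic vector $a$ orthogonal to all $p_i$ and $q_i$. Choose $u\in\spn{p_n,q_n}$ with $h(u,u)=-h(a,a)$. The non-degenerate hyperplane $H=W+\spn u$ contains $\spn{p_1,\dots,p_{n-1},a+u}$, so it has index $n$. Every member of $S_n(H)$ contains a member of $S_{n-1}(W)$, hence $S_n(H)\subseteq S$. Finally, let $X\in S_n(V)$ with $X\not\subseteq H$. The line $\Res_n(X\cap H)$ contains at least two members of $S_n(H)$, so $X\in S$.
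\end{proof}

\subsection{The geometry of hyperbolic lines}

Together with Lemma~\ref{lower}, the next theorem proves Theorem~\ref{hyp}.

\begin{theorem}\label{theta}
Let $0\leq k\leq n$. If $\FF=\FF_4$ and $k>0$, assume that $(N,k)$ is one of $(2,1)$, $(3,1)$, $(4,2)$. Then $\gr(\Theta_k(V))\leq\binom Nk$.
\end{theorem}

\begin{proof}
We use induction on $N$. The case $k=0$ is trivial, so let $k\geq1$. The hypothesis on $\FF_4$ is inherited in both steps below.

If $N>2k$, choose a non-degenerate hyperplane of index at least $k$, as in (W4). Corollary~\ref{pascal} gives
\[\gr(\Theta_k(V))\leq\binom{N-1}{k}+\binom{N-1}{k-1}=\binom Nk.\]

Let $N=2k$, and let $H$ be any non-degenerate hyperplane. Its index is $k-1$. For $Y\in S_{k-1}(H)$, the space $Y^\perp/Y$ is a hyperbolic plane, so $\Res_k(Y)$ is a line of $\Theta_k(V)$. These lines partition $S_k(V)$. Take a generating set of $\Theta_{k-1}(H)$ of least size and, for each of its members $Y$, two points of $\Res_k(Y)$. Let $S$ be the subspace generated by all these points, and put
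\[T=\{Y\in S_{k-1}(H):\Res_k(Y)\subseteq S\}.\]

We claim that $T$ is a subspace of $\Theta_{k-1}(H)$. Let $L$ be a line containing two points $Y_1,Y_2$ of $T$. By Lemma~\ref{lift} there is a hyperbolic pair $v,v'$ orthogonal to $Y_1+Y_2$. Since $h(v,v')\neq0$, neither vector lies in $Y_1+Y_2$. The lines $\{Y+\spn v:Y\in L\}$ and $\{Y+\spn{v'}:Y\in L\}$ each meet $S$ twice, so both lie in $S$. For every $Y\in L$ they provide two distinct points of $S$ on the line $\Res_k(Y)$. Hence $L\subseteq T$, as claimed.

Since $T$ contains a generating set, $T=S_{k-1}(H)$, and so $S=S_k(V)$. By induction,
\[\gr(\Theta_k(V))\leq2\binom{2k-1}{k-1}=\binom{2k}{k}.\qedhere\]
\end{proof}

\subsection{The case $k<n$}

Together with Lemma~\ref{lower}, the next theorem proves part (1) of Theorem~\ref{main}.

\begin{theorem}\label{sigma}
Let $0\leq k<n$. If $k>2$, assume that $\FF\neq\FF_4$. Then $\gr(\Sigma_k(V))\leq\binom Nk$.
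\end{theorem}

\begin{proof}
Again we use induction on $N$ and assume that $k\geq1$. If $N>2k+2$, choose a non-degenerate hyperplane of index at least $k+1$ and apply Corollary~\ref{pascal}.

Let $N=2k+2$. Take a hyperbolic pair $p,q$ and a non-isotropic vector $u\in\spn{p,q}$, and put
\[W=\spn{p,q}^\perp,\qquad H=W+\spn u.\]
Then $W$ is a non-degenerate hyperplane of $H$, and $H$ is a non-degenerate hyperplane of $V$. Both have index $k$, and $\dim W=2k$. Choose the following points of $\Sigma_k(V)$:
\begin{enumerate}[(i)]
\item generating sets of $\Res_k(\spn p)$ and $\Res_k(\spn q)$, both of which are copies of $\Sigma_{k-1}(W)$;
\item a generating set of $\Theta_k(W)$;
\item if $k\geq2$, one point for each member $Z$ of a generating set of $\Sigma_{k-2}(W)$, obtained by lifting $Z$ to $H$ and then lifting the result to $V$.
\end{enumerate}
By induction and Theorem~\ref{theta}, this can be done with at most
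\[2\binom{2k}{k-1}+\binom{2k}{k}+\binom{2k}{k-2}=\binom{2k+2}{k}\]
points, where the third term is $0$ if $k=1$. Let $S$ be the subspace of $\Sigma_k(V)$ that they generate.

We first show that $S_k(H)\subseteq S$. Suppose that $Y\in S_{k-1}(W)$ lies in two members $X_1,X_2$ of $S\cap S_k(W)$. By (i), $S$ also contains $Y+\spn p$ and $Y+\spn q$. In the $4$-dimensional space $Y^\perp/Y$, the points given by $p$, $X_1$ and $X_2$ span the orthogonal space of $p$, and $q$ lies outside it. Lemma~\ref{span} yields $\Res_k(Y)\subseteq S$.

It follows that $S\cap S_k(W)$ is a subspace of $\Theta_k(W)$. By (ii), it is all of $S_k(W)$. The previous argument now applies to every $Y\in S_{k-1}(W)$. Each member of $S_k(H)$ contains such a $Y$, so $S_k(H)\subseteq S$.

By Proposition~\ref{step}(a), the set $T=\partial_HS$ is a subspace of $\Sigma_{k-1}(H)$, and it suffices to prove that $T=S_{k-1}(H)$. For $Y\in S_{k-1}(W)$ we have $Y=(Y+\spn p)\cap H$, so $T$ contains $S_{k-1}(W)$. If $k=1$, we are done.

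If $k\geq2$, apply Proposition~\ref{step}(a) again, now to the subspace $T$ of $\Sigma_{k-1}(H)$ and the hyperplane $W$ of $H$. The set $\partial_WT$ is a subspace of $\Sigma_{k-2}(W)$, and by (iii) it contains a generating set. Hence $\partial_WT=S_{k-2}(W)$, and therefore $T=S_{k-1}(H)$.
\end{proof}

\begin{remark}
Theorem~\ref{main}(1) extends to infinite defect, with $\gr(\cH_k)=N$, as in \cite[\S4.2]{CGP}. Fix a sum $V_0$ of $n$ mutually orthogonal hyperbolic planes and a basis $B$ of the anisotropic space $V_0^\perp$. The set $S_k(V)$ is the union of the sets $S_k(V_0+\spn J)$, where $J$ runs over the $N$ finite subsets of $B$, and each of these is finitely generated by Theorem~\ref{sigma}. Conversely, the members of a generating set span $V$, so there are at least $N$ of them.
\end{remark}

\begin{remark}
The hypothesis $\FF\neq\FF_4$ is used only in the last paragraph of the proof of Lemma~\ref{max}. It cannot be dropped from Theorem~\ref{hyp}: over $\FF_4$, the dual polar space with $N=2n$ has a projective embedding of dimension $(4^n+2)/3$ \cite{Li}, which exceeds $\binom{2n}{n}$ for $n\geq3$. We do not decide whether Theorem~\ref{main}(1) holds over $\FF_4$ for $3\leq k<n$, a case also excluded in \cite{BC,CGP}.
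\end{remark}

\end{document}
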